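\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\title[Valencies of Saxl graphs]{Valencies of Saxl Graphs: Frobenius Stabilisers and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\LL}{\operatorname{L}}
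\newcommand{\UU}{\operatorname{U}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{rmk}{Remark}

\begin{document}
\keywords{Bases, Saxl graphs, Valencies, Frobenius groups, Primitive groups}

\begin{abstract}
The edges of the Saxl graph of a finite permutation group $G$ are the bases for $G$ of size two. Chen and Huang calculated the valency of this graph when $G$ is primitive and a point stabiliser is a Frobenius group with cyclic kernel. In this paper we remove the hypothesis on the kernel. For affine groups we express the valency in terms of the fixed spaces of abelian subgroups of the kernel. We show that every other group with non-cyclic kernel lies in one of three explicit families, and we give the valency of each family in closed form. We also prove that $\M_{23}$, acting on the cosets of $23{:}11$, is the only non-affine primitive group whose Saxl graph has odd valency. This completes work of Burness and Giudici, Chen and Huang, and Burness and Huang on Eulerian Saxl graphs of non-affine groups.
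\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\Sym(\Omega)$ be a finite transitive permutation group with point stabiliser $H\neq 1$. A subset of $\Omega$ is a \emph{base} if only the identity fixes it pointwise, and $b(G)$ denotes the least size of a base. The primitive groups with $b(G)=2$ are the subject of a classification project going back to Saxl. To study them, Burness and Giudici \cite{BG} defined the \emph{Saxl graph} $\Sigma(G)$, whose vertices are the points of $\Omega$ and whose edges are the bases of size two. This graph is regular, and its valency $\val(G,H)$ is the number of points of $\Omega$ with trivial stabiliser in $H$. Thus $\val(G,H)$ is a multiple of $|H|$, and it is positive precisely when $b(G)=2$.

The valency carries more information than the base size. For instance, it decides which wreath products $G\wr P$ in product action have base size two \cite[Theorem 2.13]{BC}. Moreover, if it exceeds $|\Omega|/2$, then any two vertices of $\Sigma(G)$ have a common neighbour. The latter property was conjectured in \cite{BG} for all primitive groups with $b(G)=2$, but Rizzoli and Thomas \cite{RT} have recently shown that it can fail.

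Recall that $H=K{:}L$ is a \emph{Frobenius group} with \emph{kernel} $K\ne1$ and \emph{complement} $L\ne1$ if $C_K(y)=1$ for all $1\ne y\in L$. Suppose that $G$ is primitive and that $H$ is such a group with $K$ cyclic. Then $L$ is cyclic too, and the main theorem of Chen and Huang \cite[Theorem 1]{CH} states that
\begin{equation}\label{e:CH}
\val(G,H)=|G:H|+|K|-1+\frac{|K|}{|L|}\sum_{1\ne d\,\mid\,|L|}\mu(d)\,|N_G(L_d)|,
\end{equation}
where $L_d$ is the subgroup of order $d$ in $L$ and $\mu$ is the M\"obius function.

Our first main result determines the valency for an arbitrary Frobenius stabiliser. To state it, let $B$ be a cyclic subgroup of $L$, and let $\cala(B)$ be the set of $B$-invariant abelian subgroups of $K$ of square-free exponent. Each $A\in\cala(B)$ can be written as $M_1^{m_1}\times\cdots\times M_t^{m_t}$, where the $M_i$ are pairwise non-isomorphic irreducible $B$-modules. We put
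\begin{equation}\label{e:muB}
\mu_B(A)=\prod_{i=1}^t(-1)^{m_i}|M_i|^{m_i(m_i-1)/2},\qquad
\kappa_B=\begin{cases}1&\text{if }B=1,\\ |K|&\text{if }B\neq1.\end{cases}
\end{equation}
In particular, the trivial subgroup lies in $\cala(B)$ and $\mu_B(1)=1$.

\begin{theorem}\label{t:frob}
Let $G$ be a finite primitive permutation group whose point stabiliser $H=K{:}L$ is a Frobenius group with kernel $K$.
\begin{enumerate}[{\indent\rm (i)}]
\item If $G=V{:}H$ is affine, then
\[
\val(G,H)=\sum_{\substack{B\le L\\ B\ \mathrm{cyclic}}}\kappa_B\,\mu(|B|)\sum_{A\in\cala(B)}\mu_B(A)\,|C_V(A)|^{1/|B|}.
\]
\item If $G$ is not affine, then $G$ is almost simple. Moreover, either $K$ is cyclic and \eqref{e:CH} holds, or $(G,H,\val(G,H))$ appears in Table \ref{tab:main}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
$G$&$H$&$\val(G,H)$&Conditions\\
\midrule
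Zassenhaus group with&Borel normaliser&$0$&$q$ is not a prime\\
socle $\LL_2(q)$ or $\Sz(q)$&&&\\[2pt]
$\LL_2(q)$&$A_4$&see \eqref{e:L2}&$q\equiv\pm3,\pm13\Mod{40}$ is a prime, $q\ge13$;\\
&&&or $q=3^r$ with $r$ an odd prime\\[2pt]
$\LL_3^\epsilon(q)$&$3^2{:}Q_8$&see \eqref{e:L3}&$q\equiv4\epsilon,7\epsilon\Mod 9$ is a prime, $q\ge7$;\\
&&&or $\epsilon=+$ and $q=4$;\\
&&&or $\epsilon=-$ and $q=2^r$ with $r\ge5$ a prime\\
\bottomrule
\end{tabular}
\medskip
\caption{The non-affine groups in Theorem \ref{t:frob} with non-cyclic kernel}
\label{tab:main}
\end{table}

In the table, a \emph{Zassenhaus group} is a $2$-transitive group in which the two-point stabilisers are non-trivial and the three-point stabilisers are trivial. The two formulas referred to are
\begin{equation}\label{e:L2}
\val(\LL_2(q),A_4)=\frac{q^3-51q+18\delta+32\eta+144}{24},
\end{equation}
where $\delta\in\{\pm1\}$ and $\eta\in\{0,\pm1\}$ satisfy $q\equiv\delta\Mod4$ and $q\equiv\eta\Mod3$, and
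\begin{equation}\label{e:L3}
\val(\LL_3^\epsilon(q),3^2{:}Q_8)=\frac{q^3(q^2-1)(q^3-\epsilon)}{216}-\frac{3\theta(q-\epsilon)}{8}-\frac{4(q-\epsilon)^2}{9}+12(q-\epsilon)-24,
\end{equation}
where $\theta=q^3-q$ if $q$ is odd and $\theta=q^3$ if $q$ is even.

\begin{rmk}
The proof of \eqref{e:CH} depends on the fact that a cyclic kernel acts semiregularly on the points not fixed by $H$. This fails for non-cyclic kernels in general, and so does the formula. For example, if $(G,H)=(\LL_2(13),A_4)$, then the right-hand side of \eqref{e:CH} is $78$, whereas the valency is $72$.
\end{rmk}

\begin{rmk}
When $H$ is soluble, the almost simple pairs $(G,H)$ in Theorem \ref{t:frob} could also be extracted from the tables of Li and Zhang \cite{LZ}. We give a direct argument, which allows $H$ to be insoluble. The subdegrees of the primitive actions of $\LL_2(q)$ have been studied before (see \cite{FI}), and we claim no novelty for the number in \eqref{e:L2} itself.
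\end{rmk}

We now turn to the parity of the valency. If $G$ is primitive and $b(G)=2$, then $\Sigma(G)$ is connected, so it is Eulerian exactly when $\val(G,H)$ is even. Burness and Giudici \cite[Proposition 3.2]{BG} found that the valency is odd for $(G,H)=(\M_{23},23{:}11)$, and they reduced the problem for almost simple groups to two infinite families. Chen and Huang \cite[Theorem 4]{CH} eliminated one family and part of the other. They left open the groups with socle $\LL_r^\epsilon(q)$, for $r$ an odd prime, that involve field automorphisms. Burness and Huang \cite[Corollary 7]{BH} later showed that the valency is even for full wreath products in product action, and they described a complete classification as out of reach. Our second main result settles the problem for all non-affine groups, including the proper subgroups of wreath products.

\begin{theorem}\label{t:odd}
Let $G$ be a finite primitive permutation group with point stabiliser $H$, and assume that $G$ is not affine. Then $\val(G,H)$ is odd if and only if $G=\M_{23}$ and $H=23{:}11$. In particular, every other non-affine primitive group with $b(G)=2$ has an Eulerian Saxl graph.
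\end{theorem}

Affine groups have to be excluded, as $\operatorname{AGL}_1(2^n)$ shows. For these we obtain a parity criterion (Proposition \ref{p:affodd}), but not a list. Example \ref{ex:aff} shows that, even for Frobenius stabilisers, the answer depends on the linear relations between roots of unity in finite fields.

Theorem \ref{t:frob} is proved in Section \ref{s:frob} and Theorem \ref{t:odd} in Section \ref{s:odd}. Theorems \ref{t:frob}(ii) and \ref{t:odd} depend on the classification of finite simple groups. The counting method in Section \ref{s:count} is M\"obius inversion on a subgroup lattice, an idea due to Hall \cite{Hall} which was applied to Saxl graphs in \cite[Section 3]{CH}.

\subsection*{Notation}
We write $\Z_n$ for a cyclic group of order $n$, $(a,b)$ for a greatest common divisor and $n_p$ for the $p$-part of $n$. As in \cite{KL}, $\LL_n^+(q)=\LL_n(q)$ and $\LL_n^-(q)=\UU_n(q)$, and similarly for $\GL$, $\SL$ and $\PGL$. In formulas, $\epsilon=\pm$ is read as $\pm1$. We regard $A_5$, $A_6$, $\LL_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\LL_2(4)$, $\LL_2(9)$, $\LL_2(7)$, $\UU_3(3)$ and $\LL_2(8)$, respectively, and we count ${}^2F_4(2)'$ among the sporadic groups.

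\section{Preliminaries}

\subsection{M\"obius functions}

Let a group $B$ act on a finite group $K$. For the $B$-invariant subgroups $A$ of $K$, define $\mu_B(A)$ recursively by
\begin{equation}\label{e:rec}
\sum_{\substack{D\le A\\ D\ B\text{-invariant}}}\mu_B(D)=\begin{cases}1&\text{if }A=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
When $B=1$ we write $\mu(A)$, so $\mu(A)=\mu(|A|)$ if $A$ is cyclic. We will use the following standard property of M\"obius functions of lattices (see \cite[Section 3.9]{Stanley}): if $A\ne1$ and $\mu_B(A)\ne0$, then the maximal $B$-invariant subgroups of $A$ intersect trivially, and the minimal ones generate $A$. The next lemma shows that our notation agrees with \eqref{e:muB}.

\begin{lemma}\label{l:muB}
Let a cyclic group $B$ act coprimely on a nilpotent group $A$. If $A$ is abelian of square-free exponent, then $\mu_B(A)$ is given by \eqref{e:muB}. Otherwise $\mu_B(A)=0$.
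\end{lemma}

\begin{proof}
The Frattini subgroup $\Phi(A)$ lies in every maximal $B$-invariant subgroup of $A$. So $\mu_B(A)\ne0$ forces $\Phi(A)=1$, that is, $A$ is abelian of square-free exponent. In that case $A=\prod_iM_i^{m_i}$ by Maschke's theorem, and $\operatorname{End}_B(M_i)$ is a field of order $|M_i|$ since $B$ is abelian. The lattice of $B$-invariant subgroups of $A$ is therefore the product of the subspace lattices of the spaces $\F_{|M_i|}^{m_i}$. The M\"obius function is multiplicative over products, and its value on the subspace lattice of $\F_Q^m$ is $(-1)^mQ^{m(m-1)/2}$.
\end{proof}

\subsection{Frobenius groups}

The following facts can be found in \cite[Section V.8]{Huppert}.

\begin{lemma}\label{l:frob}
Let $H=K{:}L$ be a Frobenius group with kernel $K$.
\begin{enumerate}[{\indent\rm (i)}]
\item $K$ is a nilpotent Hall subgroup, $K\le H'$, and $C_H(x)\le K$ for all $1\ne x\in K$.
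\item Every normal subgroup of $H$ contains $K$ or is contained in $K$.
\item Every non-trivial subgroup meeting $K$ trivially has the form $B^k$ for a unique $B\le L$ and a unique $k\in K$.
\item If $|L|$ is even, then $K$ is abelian and $L$ has a unique involution.
\item The Sylow subgroups of $L$ are cyclic or generalised quaternion, and every subgroup of $L$ whose order is a product of two primes is cyclic.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:comp}
If $B$ is a non-cyclic subgroup of a Frobenius complement, then $\mu(B)=0$.
\end{lemma}

\begin{proof}
Suppose $\mu(B)\neq0$. Then $\Phi(B)=1$ and $B$ is generated by elements of prime order. If $B$ contains an involution, then this involution is unique and some maximal subgroup avoids it. That subgroup has odd order and index $2$. Hence all Sylow subgroups of $B$ are cyclic, so $B$ is soluble and its Fitting subgroup $F$ is cyclic and self-centralising. Since $\Phi(F)\le\Phi(B)=1$, the order of $F$ is square-free. By Lemma \ref{l:frob}(v), an element of prime order in $B$ centralises every subgroup of prime order in $F$, and so it lies in $F$. Thus $B=F$ is cyclic.
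\end{proof}

We also need a result on modules, which is part of \cite[Theorem 15.16]{Isaacs}.

\begin{lemma}\label{l:free}
Let a Frobenius group $K{:}L$ act linearly on a finite-dimensional vector space $W$ whose characteristic does not divide $|K|$. If $C_W(K)=0$, then $\dim W=|L|\dim C_W(L)$.
\end{lemma}

\subsection{Stabilisers of odd order}

The next result is \cite[Theorem 2]{LS}; see also \cite[Table 1]{BG}. We only need it as a necessary condition, so we omit the conditions for maximality.

\begin{thm}[Liebeck and Saxl]\label{t:LS}
Let $X$ be an almost simple primitive group with socle $T$ and point stabiliser $Y$ of odd order. Then one of the following holds for $Y_0=Y\cap T$.
\begin{enumerate}[{\indent\rm (i)}]
\item $T=\LL_2(q)$, $q\equiv3\Mod4$ and $Y_0$ is a Borel subgroup.
\item $T=A_p$ and $Y_0=\Z_p{:}\Z_{(p-1)/2}$, where $p\equiv3\Mod4$ is a prime.
\item $(T,Y_0)$ is $(\M_{23},23{:}11)$, $(\mathrm{Th},31{:}15)$, $(\mathbb{B},47{:}23)$, $(\mathbb{M},59{:}29)$ or $(\mathbb{M},71{:}35)$.
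\item $T=\LL_r^\epsilon(q)$ with $r$ an odd prime, and $Y_0=\Z_m{:}\Z_r$ is the normaliser of a Singer subgroup, where $m=\frac{q^r-\epsilon}{(q-\epsilon)(r,q-\epsilon)}$.
\end{enumerate}
\end{thm}

Note that all Sylow subgroups of $Y_0$ are cyclic in (ii), (iii) and (iv).

\subsection{Groups of Lie type}

In this subsection $T$ is a finite simple group of Lie type. Given a group $A$ of automorphisms of $T$, we call a subgroup \emph{$A$-maximal} if it is maximal among the proper $A$-invariant subgroups of $T$.

\begin{lemma}\label{l:borel}
Suppose that a Borel subgroup of $T$ is $A$-maximal. Then either $T$ has Lie rank one, or $T$ is $\LL_3(q)$, $\Sp_4(2^f)$ or $G_2(3^f)$ and $A$ has a subgroup of index $2$.
\end{lemma}

\begin{proof}
The group $A$ permutes the minimal parabolic subgroups properly containing the Borel subgroup, and hence acts on the (twisted) Dynkin diagram. Each orbit generates an $A$-invariant subgroup, so this action is transitive. Thus there are at most two nodes, and the groups listed are those of rank two that admit an automorphism interchanging the nodes.
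\end{proof}

\begin{lemma}\label{l:two}
Suppose that $T$ has odd characteristic. Let $S$ be a Sylow $2$-subgroup of $T$, let $M=N_T(S)$, and let $A\le\Aut(T)$ normalise $S$. Assume that $M$ is $A$-maximal, that $|Z(S)|>2$, and that $C_M(z)$ is nilpotent for every involution $z\in M$. Then $T=\LL_2(q)$ and $M\cong A_4$.
\end{lemma}

\begin{proof}
If $T=\LL_2(q)$, then $S$ is dihedral, so $|S|=4$ and $M\cong A_4$. If $T={}^2G_2(q)$, then $M=2^3{:}7{:}3$ has an involution with centraliser $\Z_2\times A_4$. If $T=G_2(q)$, then $|Z(S)|=2$. So we may assume that $T$ is none of these groups.

The \emph{fundamental subgroups} of $T$, which are generated by pairs of opposite long root subgroups, are then isomorphic to $\SL_2(q)$ and are permuted by $\Aut(T)$. By a theorem of Aschbacher (see \cite{Asch} and \cite[Theorem 4.10.6]{GLS}), the fundamental subgroups $J$ for which $J\cap S$ is a Sylow $2$-subgroup of $J$ commute pairwise. Their product $Q$ is normalised by $A$ and by $M$, and $Z(Q)\ne1$. Hence $QM$ is a proper $A$-invariant subgroup of $T$, and so $Q\le M$. But then the centraliser in $M$ of the involution in $J$ contains $\SL_2(q)$, which is not nilpotent.
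\end{proof}

The final lemma rests on the known connection between abelian Sylow subgroups and reflection groups; compare \cite{EM,Rouquier}.

\begin{lemma}\label{l:refl}
Let $p$ be an odd prime different from the characteristic of $T$, and suppose that a Sylow $p$-subgroup $P$ of $T$ is abelian and non-cyclic. Then one of the following holds.
\begin{enumerate}[{\indent\rm (i)}]
\item Some element of $N_T(P)\setminus C_T(P)$ centralises a non-trivial element of $P$.
\item $p=3$, $T=\LL_3^\epsilon(q)$, $(q-\epsilon)_3=3$ and $N_T(P)=3^2{:}Q_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\Sz(q)$ and ${}^2G_2(q)$ have cyclic Sylow $p$-subgroups. Suppose $T={}^2F_4(q)$, whose subgroups are described in \cite{Malle}. Since $P$ is abelian and non-cyclic, $p\ge5$ and $p$ divides $q^4-1$. Then $P=P_1\times P_2$ lies in a subgroup $X_1\times X_2$ with $X_1\cong X_2$ isomorphic to $\SL_2(q)$ or $\Sz(q)$, where $P_i$ is a Sylow $p$-subgroup of $X_i$. The group $N_{X_1}(P_1)$ centralises $P_2$, but not $P_1$ by Burnside's transfer theorem. So (i) holds.

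In the remaining cases $T=\mathbf{G}^\sigma/Z$, where $\mathbf G$ is a simply connected simple algebraic group, $\sigma$ is a Frobenius map defining an $\F_q$-structure, and $Z=Z(\mathbf G^\sigma)$. If $p$ divides $|Z|$, then either $T=\LL_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$, or $T=E_6^\epsilon(q)$ with $p=3$ dividing $q-\epsilon$. These groups have non-abelian Sylow $p$-subgroups, except in case (ii). We may therefore assume that $p\nmid|Z|$ and work with $\mathbf G^\sigma$ in place of $T$.

Let $d$ be the order of $q$ modulo $p$, and let $\Phi_d$ be the $d$-th cyclotomic polynomial. We use three results from the Sylow theory of tori (see \cite{BM,EM,LSp} and \cite[Chapter 25]{MT}).
\begin{enumerate}[{\indent\rm (a)}]
\item As $P$ is abelian, it lies in a Sylow $\Phi_d$-torus $\mathbf S$ of $\mathbf G$. We have $|\mathbf S^\sigma|=\Phi_d(q)^a$ for some $a$, and $\mathbf S^\sigma$ is cyclic if $a=1$.
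\item The group $W=N_{\mathbf G^\sigma}(\mathbf S)/C_{\mathbf G^\sigma}(\mathbf S)$ acts faithfully, as a group generated by complex reflections, on an $a$-dimensional eigenspace of $\sigma$ in the complexified cocharacter group of $\mathbf S$.
\item The Sylow $\Phi_d$-tori of a $\sigma$-stable connected reductive subgroup $\mathbf C$ are conjugate under $\mathbf C^\sigma$.
\end{enumerate}
Here $a\ge2$, and $N_{\mathbf G^\sigma}(\mathbf S)$ normalises $P$. Let $n\in N_{\mathbf G^\sigma}(\mathbf S)$ map to a reflection in $W$. Since $a\geq2$, it fixes a non-zero cocharacter, so $C_{\mathbf S}(n)^\circ$ is a non-trivial $\sigma$-stable subtorus of $\mathbf S$. The number of $\sigma$-fixed points of this subtorus is a positive power of $\Phi_d(q)$. Hence $n$ centralises a non-trivial element of $P$.

If (i) fails, then every such $n$ centralises $P$, and so $N_{\mathbf G^\sigma}(\mathbf S)$ centralises $P$ by (b). Applying (c) to $C_{\mathbf G}(P)^\circ$ and using the Frattini argument, we get
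\[
N_{\mathbf G^\sigma}(P)=C_{\mathbf G^\sigma}(P)\,N_{\mathbf G^\sigma}(\mathbf S)=C_{\mathbf G^\sigma}(P).
\]
This contradicts Burnside's transfer theorem.
\end{proof}

\section{The Counting Method}\label{s:count}

Let $H$ be a finite group acting on a finite set $\Omega$. Write $\fix(A)$ for the number of fixed points of a subgroup $A$, and $\reg(H,\Omega)$ for the number of points with trivial stabiliser in $H$. Applying \eqref{e:rec} to the stabiliser of each point gives
\begin{equation}\label{e:reg}
\reg(H,\Omega)=\sum_{A\le H}\mu(A)\fix(A).
\end{equation}
If $H$ is a point stabiliser of a transitive group $G\le\Sym(\Omega)$, then $\val(G,H)=\reg(H,\Omega)$. In this case, as in \cite[Section 3]{CH}, we have
\begin{equation}\label{e:fix}
\fix(A)=\sum_{i}|N_G(A_i):N_H(A_i)|,
\end{equation}
where the $A_i$ represent the $H$-classes of those subgroups of $H$ that are $G$-conjugate to $A$.

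For a Frobenius group we carry out the inversion in two steps, one for the complement and one for the kernel. No primitivity is needed here.

\begin{proposition}\label{p:count}
If a Frobenius group $H=K{:}L$ acts on a finite set $\Omega$, then
\[
\reg(H,\Omega)=\sum_{\substack{B\le L\\ B\ \mathrm{cyclic}}}\kappa_B\,\mu(|B|)\sum_{A\in\cala(B)}\mu_B(A)\fix(AB).
\]
\end{proposition}

\begin{proof}
For $B\le H$, let $g(B)$ be the number of fixed points $\beta$ of $B$ with $K_\beta=1$. This number depends only on the $H$-class of $B$, and it is zero if $B\cap K\ne1$. Apply \eqref{e:reg} to the set of points $\beta$ with $K_\beta=1$. By Lemmas \ref{l:frob}(iii) and \ref{l:comp}, we obtain
\[
\reg(H,\Omega)=\sum_{B\le L}\kappa_B\,\mu(B)g(B)=\sum_{\substack{B\le L\\ B\ \mathrm{cyclic}}}\kappa_B\,\mu(|B|)g(B).
\]
Now let $B\le L$ be cyclic. If $B$ fixes $\beta$, then $K_\beta$ is $B$-invariant. Applying \eqref{e:rec} to $K_\beta$ and summing over these points gives $g(B)=\sum_A\mu_B(A)\fix(AB)$, where $A$ runs over the $B$-invariant subgroups of $K$. By Lemma \ref{l:muB}, only the members of $\cala(B)$ contribute.
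\end{proof}

\section{Proof of Theorem \ref{t:frob}}\label{s:frob}

Throughout this section, $G$ is primitive and its point stabiliser $H=K{:}L$ is a Frobenius group. Since $H$ is maximal and core-free,
\begin{equation}\label{e:norm}
N_G(Q)=H\quad\text{for every non-trivial normal subgroup $Q$ of $H$.}
\end{equation}
In particular, every non-trivial Sylow subgroup of $K$ is a Sylow subgroup of $G$.

\subsection{Affine groups}

Suppose $G=V{:}H$, and identify $\Omega$ with $V$. As $H$ is faithful and irreducible on $V$ and $K$ is nilpotent, the characteristic of $V$ does not divide $|K|$, and $C_V(K)=0$. By Proposition \ref{p:count}, part (i) of Theorem \ref{t:frob} will follow once we show that
\[
\dim C_V(AB)=\frac{\dim C_V(A)}{|B|}
\]
for all $B\le L$ and all $B$-invariant subgroups $A\le K$. We may assume $B\ne1$. Lemma \ref{l:free}, applied to $KB$, gives $\dim C_V(B)=\dim V/|B|$, which is the case $A=1$. If $A\ne1$, then $V=C_V(A)\oplus[V,A]$ as a $B$-module, and $AB$ is a Frobenius group whose kernel fixes no non-zero vector of $[V,A]$. Hence $\dim C_{[V,A]}(B)=\dim[V,A]/|B|$, and the claim follows by subtraction.

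\subsection{Reduction to almost simple groups}

\begin{proposition}\label{p:red}
If $G$ is not affine, then $G$ is almost simple, and $K$ is a proper subgroup of $H\cap T$, where $T$ is the socle of $G$.
\end{proposition}

\begin{proof}
Let $N=T_1\times\cdots\times T_k$ be a minimal normal subgroup of $G$, where the $T_i$ are non-abelian simple groups. Then $G=NH$, and $H$ permutes the $T_i$ transitively. Put $H_0=H\cap N$ and $H_i=H\cap T_i$.

Suppose $H_0=1$, and let $P$ be a non-trivial Sylow subgroup of $K$. Then $P$ acts coprimely on $N$, and $C_N(P)=1$ by \eqref{e:norm}. The $P$-invariant Sylow $2$-subgroups of $N$ form a single class under $C_N(P)$ (see \cite[Theorem 6.2.2]{Gor}), so there is exactly one, say $Q$. Then $H<QH<G$, which is absurd. Thus $H_0\ne1$. It follows that $C_G(N)=1$, since the centraliser of a non-trivial normal subgroup of a primitive group is semiregular.

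By Lemma \ref{l:frob}(ii), $K$ has a Sylow subgroup $P$ with $P\cap N\ne1$. Being a Sylow subgroup of $N$, the group $P\cap N$ is the direct product of the subgroups $P_i=P\cap T_i\neq1$. By \eqref{e:norm}, we have $H_i=N_{T_i}(P_i)$ and $H_0=H_1\times\cdots\times H_k$. Let $A$ be the group of automorphisms of $T_1$ induced by $N_H(T_1)$. Then
\begin{equation}\label{e:max}
H_1\text{ is $A$-maximal in }T_1.
\end{equation}
Indeed, if $H_1<M<T_1$ and $M$ is $A$-invariant, then $H$ and the $H$-conjugates of $M$ generate a subgroup strictly between $H$ and $G$.

We claim that $H_0\not\le K$. Suppose otherwise, so that $H_0$ is nilpotent. Assume that an odd prime $p$ divides $|H_0|$, and let $Q$ be the Sylow $p$-subgroup of $H_0$. Then $Q$ is a Sylow subgroup of $N$, and $N_N(Z(J(Q)))=H_0$ by \eqref{e:norm}, where $J(Q)$ is the Thompson subgroup. By the Glauberman--Thompson theorem \cite[Theorem 8.3.1]{Gor}, $N$ has a normal $p$-complement, a contradiction. Hence $S=H_1$ is a self-normalising Sylow $2$-subgroup of $T_1$, and $|L|$ is odd.

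Let $y\in L$ have prime order $s$. If $y$ did not normalise $T_1$, then it would centralise the non-trivial element $uu^y\cdots u^{y^{s-1}}$ of $K$ for any $1\ne u\in S$. So $y$ normalises $T_1$, and $C_S(y)=1$. In particular, $|Z(S)|>2$. Since $N_{T_1}(S)=S$, the automorphism induced by $y$ is not inner. Thus $|\Out(T_1)|$ is divisible by an odd prime, and $T_1$ is of Lie type. In odd characteristic, \eqref{e:max} and Lemma \ref{l:two} give $S=N_{T_1}(S)\cong A_4$, which is absurd. In characteristic $2$, the group $S$ is an $A$-maximal Borel subgroup. By Lemma \ref{l:borel} and our conventions, $T_1$ is $\LL_2(q)$, $\Sz(q)$, $\UU_3(q)$, $\LL_3(q)$ or $\Sp_4(q)$ with $q\ge4$. None of these has a Borel subgroup of $2$-power order. This proves the claim.

By Lemma \ref{l:frob}(ii), we now have $K<H_0$. If $k\ge2$, then each $H_i$ centralises some $P_j\ne1$, so $H_0\le K$ by Lemma \ref{l:frob}(i). Therefore $k=1$.
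\end{proof}

\subsection{Almost simple groups with non-cyclic kernel}

\begin{proposition}\label{p:class}
If $G$ is almost simple and $K$ is not cyclic, then $(G,H)$ appears in Table \ref{tab:main}.
\end{proposition}

\begin{proof}
Let $T$ be the socle of $G$. By Proposition \ref{p:red}, $H_0=H\cap T=K{:}L_0$ with $1\ne L_0\le L$. Choose a non-cyclic Sylow $p$-subgroup $P$ of $K$, taking $p=2$ if $|K|$ is even. This is possible because the Sylow $2$-subgroups of $T$ are not cyclic. Then $P$ is a Sylow subgroup of $T$, and $H_0=N_T(P)$ is $H$-maximal by \eqref{e:max}.

If $p$ is odd, then $K$ is abelian. Indeed, $|K|$ is odd, so either $|L|$ is even and Lemma \ref{l:frob}(iv) applies, or $|H|$ is odd and we are in case (i) of Theorem \ref{t:LS}. By Lemma \ref{l:frob}(i), it follows that
\begin{equation}\label{e:cent}
C_H(x)\text{ centralises }P\text{ for all }1\ne x\in P,\text{ if $p$ is odd.}
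\end{equation}

\smallskip
\noindent\emph{Case 1: $T=A_n$ with $n\ge7$.} The Sylow $2$-subgroups of $T$ are self-normalising, so $p$ is odd. The $p$-cycles in $P$ generate a subgroup $Q=\langle g_1\rangle\times\cdots\times\langle g_m\rangle$, where $m=\lfloor n/p\rfloor\ge2$ and the $g_i$ are disjoint $p$-cycles. By \eqref{e:norm}, $H=N_G(Q)$. If $(n,p)=(7,3)$, then $H$ is properly contained in the stabiliser of one of the seven points, so it is not maximal. In all other cases we find $h\in H_0$ that centralises $g_m$ but not $g_1$, contrary to \eqref{e:cent}. Let $t_i$ be an involution that inverts $g_i$ and moves only points moved by $g_i$. If $m\ge3$, take $h=t_1t_2$. If $(n,p)=(8,3)$, take the product of $t_1$ with the transposition of the two points fixed by $Q$. If $m=2$ and $p\ge5$, take the square of a $(p-1)$-cycle on the support of $g_1$ that normalises $\langle g_1\rangle$.

\smallskip
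\noindent\emph{Case 2: $T$ is sporadic.} Here $H=N_G(P)$ is maximal, and $P$ is a non-cyclic Sylow subgroup which is abelian if $p$ is odd. By the lists of maximal subgroups in \cite{Atlas,Wilson,DLP}, the pair $(T,P)$ is one of
\begin{gather*}
(\mathrm{J}_1,2^3),\ (\M_{11},3^2),\ (\mathrm{O'N},3^4),\ (\mathrm{J}_2,5^2),\ (\mathrm{He},5^2),\\
({}^2F_4(2)',5^2),\ (\mathrm{Co}_1,7^2),\ (\mathrm{Th},7^2),\ (\mathbb{M},11^2).
\end{gather*}
In each case $C_T(P)=P$, so $K=P$. However, $H_0/P$ is $7{:}3$ in the first case, and it contains $\Z_\ell\times\Z_\ell$ for some $\ell\in\{2,3,5\}$ in the others. This contradicts Lemma \ref{l:frob}(v).

\smallskip
\noindent\emph{Case 3: $T$ is of Lie type in characteristic $p$.} Now $H_0$ is a Borel subgroup, and $K=P$ because $C_T(P)\le P$. We apply Lemma \ref{l:borel}. If $T$ has rank two, then $H$ has a subgroup of index $2$, so $|L|$ is even since $K\le H'$. Then $P$ is abelian, which is false for these groups. Similarly $T\ne{}^2G_2(q)$, for there $|L_0|=q-1$ is even and $P$ is non-abelian. If $T=\UU_3(q)$, then $|L_0|=(q^2-1)/(3,q+1)>q-1$, so $L_0$ cannot act semiregularly on the $q-1$ non-trivial elements of $Z(P)$.

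Thus $T=\LL_2(q)$ with $q$ not a prime, or $T=\Sz(q)$. The group $G$ is $2$-transitive, and $K$ is regular on the points not fixed by $H$. A two-point stabiliser is therefore conjugate to $L$, and it acts on the remaining points as $L$ acts on $K\setminus\{1\}$. Hence $G$ is a Zassenhaus group, and $\val(G,H)=0$.

\smallskip
\noindent\emph{Case 4: $T$ is of Lie type in characteristic different from $p$.} Suppose $p=2$. Every involution of $H_0$ lies in $K$, so its centraliser in $H_0$ is nilpotent. Also $|Z(P)|>2$, since $L$ fixes no non-trivial element of $Z(P)$. By Lemma \ref{l:two}, $T=\LL_2(q)$ and $H_0\cong A_4$. If instead $p$ is odd, then \eqref{e:cent} and Lemma \ref{l:refl} give $T=\LL_3^\epsilon(q)$ and $H_0=3^2{:}Q_8$, with $(q-\epsilon)_3=3$.

In both cases $K=P$ and $|L_0|=|K|-1$. Since $L$ acts semiregularly on $K\setminus\{1\}$, we deduce that $L=L_0$, and so $G=TH=T$. The conditions in Table \ref{tab:main} are exactly those under which $H_0$ is maximal in $T$; see \cite[Tables 8.1, 8.3 and 8.5]{BHRD}.
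\end{proof}

\subsection{The two remaining families}

In both families $\fix(A)=1$ whenever $K\le A\le H$, because $K$ is a normal Sylow subgroup of $H=N_G(K)$.

\begin{proposition}\label{p:L2}
If $(G,H)=(\LL_2(q),A_4)$ is as in Table \ref{tab:main}, then \eqref{e:L2} holds.
\end{proposition}

\begin{proof}
The three subgroups $A$ of order $2$ in $H$ are conjugate in $H$, and Proposition \ref{p:count} gives
\[
\val(G,H)=|G:H|-3\fix(A)+2-4(\fix(L)-1).
\]
The group $N_G(A)$ is dihedral of order $q-\delta$. If $3\nmid q$, then $N_G(L)$ is dihedral of order $q-\eta$. If $q=3^r$ with $r$ odd, then $-1$ is a non-square in $\F_q$, so $N_G(L)$ is a Sylow $3$-subgroup and again has order $q-\eta$. By \eqref{e:fix}, $\fix(A)=(q-\delta)/4$ and $\fix(L)=(q-\eta)/3$. Since $|G:H|=q(q^2-1)/24$, the result follows.
\end{proof}

\begin{proposition}\label{p:L3}
If $(G,H)=(\LL_3^\epsilon(q),3^2{:}Q_8)$ is as in Table \ref{tab:main}, then \eqref{e:L3} holds.
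\end{proposition}

\begin{proof}
Let $t$ be the involution in $L$. It inverts $K$, and $L$ permutes the four subgroups $A$ of order $3$ in $K$ transitively. Only $B=1$ and $B=\langle t\rangle$ contribute in Proposition \ref{p:count}, so
\begin{equation}\label{e:L3a}
\val(G,H)=|G:H|-4\fix(A)+3-9\big(\fix(\langle t\rangle)-4\fix(A\langle t\rangle)+3\big).
\end{equation}
Choose a basis of the natural module, orthonormal if $\epsilon=-$. We may assume that $K=\langle x,\pi\rangle$, where $x$ is the image of $\diag(1,\omega,\omega^2)$ for some $\omega$ of order $3$, and $\pi$ permutes the basis cyclically. We may also assume that $t$ interchanges the last two basis vectors, and that $A=\langle x\rangle$. Let $D$ be the group of images of the diagonal matrices in $\GL_3^\epsilon(q)$, so that $|D|=(q-\epsilon)^2$ and $|D:D\cap G|=3$.

We have $C_G(x)=(D\cap G){:}\langle\pi\rangle$, so $|N_G(A)|=2(q-\epsilon)^2$. As $|N_H(A)|=18$, equation \eqref{e:fix} gives $\fix(A)=(q-\epsilon)^2/9$.

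The twelve subgroups of $H$ isomorphic to $S_3$ are conjugate and self-normalising in $H$. As $S_3$ has trivial centre and no outer automorphisms, it follows that $\fix(A\langle t\rangle)=|C_G(\langle x,t\rangle)|$. Since $t$ inverts $\pi$, this centraliser is $C_{D\cap G}(t)$. It consists of the images of the matrices $\diag(\lambda^3,1,1)$ with $\lambda^{q-\epsilon}=1$. Therefore $\fix(A\langle t\rangle)=(q-\epsilon)/3$.

Finally, the involutions of $H$ are conjugate in $H$, and $C_H(t)=L$. The centraliser of an involution in $\SL_3^\epsilon(q)$ has order $\theta(q-\epsilon)$, so $\fix(\langle t\rangle)=\theta(q-\epsilon)/24$. Substituting these values into \eqref{e:L3a} gives \eqref{e:L3}.
\end{proof}

Part (ii) of Theorem \ref{t:frob} now follows from \eqref{e:CH} and Propositions \ref{p:red}--\ref{p:L3}.

\section{Odd Valencies}\label{s:odd}

In order to treat all product type groups, we prove a statement about almost simple groups that is stronger than the evenness of their valency. Let $X\le\Sym(\Gamma)$ be an almost simple primitive group with socle $T$, and assume that the stabiliser $Y=X_\gamma$ has odd order. Put $Y_0=Y\cap T$, and let $\calr$ be the set of regular orbits of $Y_0$ on $\Gamma$. The group $Y/Y_0$ acts on $\calr$.

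\begin{proposition}\label{p:key}
If $T=\M_{23}$, then $X=T$ and $|\calr|=159$. In all other cases, every subgroup of $Y/Y_0$ fixes an even number of elements of $\calr$.
\end{proposition}

We go through the cases in Theorem \ref{t:LS}. In case (i), $T$ is $2$-transitive with non-trivial two-point stabilisers, so $\calr$ is empty.

\subsection{Alternating and sporadic groups}

These cases are essentially contained in \cite{BG,CH}, but we include a short argument which also covers the Monster. In cases (ii) and (iii) of Theorem \ref{t:LS}, $\Out(T)$ is a $2$-group, so $X=T$. The stabiliser $Y=K{:}L$ is a Frobenius group with cyclic kernel, and $|\calr|\equiv\val(T,Y)\Mod2$. Both $|T:Y|$ and $|K|-1$ are even. By \eqref{e:CH}, the valency is therefore even provided that $|N_T(L)|$ is even.

If $T=A_p$, then $L$ is generated by a product of two disjoint cycles of the same length, and this product is inverted by an involution in $A_p$. By \cite{Atlas}, the elements of order $15$ in $\mathrm{Th}$ and of order $23$ in $\mathbb B$ have centralisers of even order, while the elements of order $29$ and $35$ in $\mathbb M$ are real. Finally, if $T=\M_{23}$, then $N_T(L)=11{:}5$, and \eqref{e:CH} gives
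\[
\val(T,Y)=40320+22-23\cdot5=159\cdot253,
\]
in agreement with \cite{BG}.

\subsection{Linear and unitary groups}

Now let $T=\LL_r^\epsilon(q)$, as in Theorem \ref{t:LS}(iv). Set $u=1$ if $\epsilon=+$ and $u=2$ if $\epsilon=-$, and put $F=\F_{q^u}$ and $E=\F_{q^{ur}}$. We take $E$ as the natural module over $F$. When $\epsilon=-$, it carries the Hermitian form $(v,w)=\Tr_{E/F}(vw^{q^r})$.

The subgroup of order $q^r-\epsilon$ in $E^\times$ acts by multiplication and meets $F^\times$ in the centre of $\GL_r^\epsilon(q)$. Let $C$ be its image in $\PGL_r^\epsilon(q)$, a cyclic group of odd order $(q^r-\epsilon)/(q-\epsilon)$. Let $\Lambda$ be the largest subgroup of odd order in the cyclic group $\Aut(E)$. It acts semilinearly, and its subgroup $\langle c\rangle=\Gal(E/F)$ of order $r$ lies in $T$. Put
\[
\wh X=\PGL_r^\epsilon(q)\Lambda,\qquad \wh Y=C{:}\Lambda,\qquad C_0=C\cap T.
\]
We may assume that $Y_0=C_0{:}\langle c\rangle$. The quotient $\wh X/T$ is a normal Hall $2'$-subgroup of $\Out(T)$, so $X\le\wh X$. Since $\wh X=T\wh Y$ and $N_T(Y_0)=Y_0$, we have $N_{\wh X}(Y_0)=\wh Y$. Thus $\wh X$ acts primitively on $\Gamma$, viewed as the set of conjugates of $Y_0$, and the stabiliser $\wh X_\gamma=\wh Y$ has odd order. Fixed points are counted on $\Gamma$ throughout this subsection.

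We have $|C|_r=(r,q-\epsilon)=|C:C_0|$, and no prime other than $r$ divides both $|C|$ and $q^u-1$. Hence $C=\langle x\rangle\times C_0$, where $x$ has order $(r,q-\epsilon)$, and $|C_0|$ is coprime to $r$ and to $|E^\times|/|C_0|$. So $C_0$ is isomorphic, as a $\Lambda$-module, to a Hall subgroup of $E^\times$ that meets $F^\times$ trivially. In particular, $Y_0$ is a Frobenius group with kernel $C_0$. Note also that $c$ is central in $\langle x\rangle\Lambda$, and that $x$ is central in $C\langle c\rangle=\wh Y\cap\PGL_r^\epsilon(q)$.

\begin{lemma}\label{l:basic}
The following statements hold.
\begin{enumerate}[{\indent\rm (i)}]
\item If $\beta\in\Gamma\setminus\{\gamma\}$, then $T_{\gamma\beta}$ has order $1$ or $r$.
\item Every subgroup $B\le\wh Y$ with $B\cap C_0=1$ is conjugate under $C_0$ to a subgroup of $\langle x\rangle\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $1\ne y\in C_0$ fixes $\beta$. Then $y$ lies in the cyclic Frobenius kernels of both $T_\gamma$ and $T_\beta$, so $\wh X_\gamma=N_{\wh X}(\langle y\rangle)=\wh X_\beta$ and $\beta=\gamma$. This gives (i).

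For (ii), note that $B\cap C\le\langle x\rangle$. So the image of $B$ in $\wh Y/\langle x\rangle\cong C_0{:}\Lambda$ is a complement to $C_0$ in $C_0{:}\Lambda_1$ for some $\Lambda_1\le\Lambda$. The group $H^1(\Lambda_1,C_0)$ is a direct summand of $H^1(\Lambda_1,E^\times)$, which vanishes by Hilbert's Theorem 90. Hence all these complements are conjugate under $C_0$.
\end{proof}

\begin{lemma}\label{l:even}
If $B\le\Lambda$ has order coprime to $r$, then $\fix(B)$ and $\fix(B\langle c\rangle)$ are even.
\end{lemma}

\begin{proof}
As $|B|$ is coprime to $2r$, the group $B$ acts faithfully on $\F_q$. Write $q=q_1^{|B|}$, so that $B$ fixes the subfield $E_1=\F_{q_1^r}$ pointwise. Since $[F:\F_{q_1}]$ is coprime to $r$, a normal basis $e_i=e^{c^i}$ $(i\in\Z/r\Z)$ of $E_1$ over $\F_{q_1}$ is also a basis of $E$ over $F$. Let $t$ be the $F$-linear map with $e_i\mapsto e_{-i}$. When $\epsilon=-$, applying $c^{-i-j}$ shows that
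\[
(e_i,e_j)=\Tr_{E/F}(e_ie_j)=\Tr_{E/F}(e_{-j}e_{-i})=(e_{-i},e_{-j}),
\]
so $t$ is an isometry. Thus $t$ defines an involution in $\PGL_r^\epsilon(q)$ that centralises $B$ and inverts $c$. It preserves the fixed point sets of $B$ and $B\langle c\rangle$, and it has no fixed points on $\Gamma$ because $|\wh Y|$ is odd.
\end{proof}

\begin{lemma}\label{l:odd}
Let $R$ be a subgroup of order $r$ in $C\langle c\rangle$ with $R\not\le T$. If $R\trianglelefteq A\le\wh X$, then $\fix(A)$ is odd.
\end{lemma}

\begin{proof}
The existence of $R$ implies that $r$ divides $q-\epsilon$. We first show that every such $R$ is conjugate to $\langle x\rangle$, a fact also observed in \cite[Section 7]{CH}. Since $\langle x,c\rangle$ is a Sylow $r$-subgroup of $C\langle c\rangle$, we may assume that $R=\langle xc^j\rangle$ with $0<j<r$. Let $\tilde x\in E^\times\cap\GL_r^\epsilon(q)$ be a preimage of $x$, and put $\lambda=\tilde x^r\in F$. As $\tilde x\notin F$, the polynomial $z^r-\lambda\in F[z]$ is irreducible, and $N_{E/F}(\tilde x)=\lambda$. Hence $(\tilde xc^j)^r=N_{E/F}(\tilde x)=\lambda$. So $\tilde x$ and $\tilde xc^j$ are semisimple elements with the same characteristic polynomial, and they are conjugate in $\GL_r^\epsilon(q)$ (see \cite{Wall} for the unitary case).

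We have $N_{\wh X}(\langle x\rangle)=\wh Y$ by maximality. So there is an $\wh X$-equivariant bijection $\beta\mapsto R_\beta$ from $\Gamma$ to the set of conjugates of $\langle x\rangle$, with $R_\gamma=\langle x\rangle$. After conjugating, we may assume that $\langle x\rangle\trianglelefteq A\le\wh Y$.

Suppose that $A$ fixes $\beta\ne\gamma$. Then $x\in\wh X_\beta\cap\PGL_r^\epsilon(q)$, so $x$ centralises $R_\beta$, and therefore $R_\beta\le C\langle c\rangle$. Thus $Q=\langle x\rangle\times R_\beta$ is an $A$-invariant Sylow $r$-subgroup of $C\langle c\rangle$. Conversely, let $Q$ be any such Sylow subgroup. By the first paragraph, its $r-1$ subgroups of order $r$ other than $\langle x\rangle$ and $Q\cap T$ all have the form $R_\beta$ with $\beta\ne\gamma$. The group $A$ acts diagonally on $Q=\langle x\rangle\times(Q\cap T)$, so it normalises all or none of these $r-1$ subgroups. It follows that $\fix(A)\equiv1\Mod{r-1}$.
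\end{proof}

We can now complete the proof of Proposition \ref{p:key}. For $B\le\wh Y$, let $g(B)$ be the number of fixed points $\beta$ of $B$ with $T_{\gamma\beta}=1$. Let $Y_0\le D\le Y$. A regular orbit $\beta^{Y_0}$ is fixed by $D$ if and only if $D_\beta$ is a complement to $Y_0$ in $D$. The number of elements of $\calr$ fixed by $D$ is therefore
\[
\frac1{|Y_0|}\sum_Bg(B),
\]
where $B$ runs over the complements to $Y_0$ in $D$. As $|Y_0|$ is odd, it suffices to show that $g(B)$ is even whenever $B\le\wh Y$ and $B\cap Y_0=1$.

By Lemma \ref{l:basic}(ii), we may assume that $B\le\langle x\rangle\Lambda$. The subgroups of order $r$ in $Y_0$ are the distinct groups $\langle c\rangle^y$ with $y\in C_0$, and $B$ normalises $\langle c\rangle^y$ precisely when $y\in C_{C_0}(B)$. If $B$ fixes $\beta\ne\gamma$, then $T_{\gamma\beta}$ is $B$-invariant. So Lemma \ref{l:basic}(i) gives
\[
g(B)=\fix(B)-1-|C_{C_0}(B)|\big(\fix(B\langle c\rangle)-1\big)\equiv\fix(B)+\fix(B\langle c\rangle)\Mod2.
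\]
The group $\langle x\rangle\Lambda$ has the normal Sylow $r$-subgroup $\langle x\rangle\times\Lambda_r$, where $\Lambda_r$ is the Sylow $r$-subgroup of $\Lambda$. Let $R$ be its intersection with $B$. Since $\Lambda_r$ is cyclic and $c\notin B$, we have $R\cap\Lambda_r=1$, and hence $|R|\le r$.

If $R=1$, then $B$ is conjugate in $\langle x\rangle\Lambda$ to a subgroup of $\Lambda$, so $\fix(B)$ and $\fix(B\langle c\rangle)$ are both even by Lemma \ref{l:even}. If $|R|=r$, then $R\le\langle x,c\rangle$ and $R\not\le T$, and $R$ is normal in both $B$ and $B\langle c\rangle$. So both numbers are odd by Lemma \ref{l:odd}. In either case $g(B)$ is even, and Proposition \ref{p:key} is proved.

\subsection{Proof of Theorem \ref{t:odd}}

Let $G$ be a non-affine primitive group with point stabiliser $H$. Since $|H|$ divides $\val(G,H)$, we may assume that $|H|$ is odd, and hence that $H$ is soluble. By the O'Nan--Scott theorem, $G$ is almost simple or of product type. More precisely, by a theorem of Kov\'acs \cite{Kov} (see \cite[Remarks 2.4 and 2.5]{BH}), we may assume that $\Omega=\Gamma^k$ and $T^k\trianglelefteq G\le X\wr S_k$ for some $k\ge1$. Here $X\le\Sym(\Gamma)$ is the almost simple primitive group induced on a coordinate, $T$ is its socle, and $G$ is transitive on the coordinates.

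Take $H$ to be the stabiliser of $(\gamma,\dots,\gamma)$. Then $Y=X_\gamma$ is a section of $H$, so it has odd order, and we adopt the notation of Proposition \ref{p:key}. The regular orbits of $H_0=H\cap T^k=Y_0^k$ on $\Omega$ are parametrised by $\calr^k$, and $\overline H=H/H_0\le(Y/Y_0)\wr S_k$ acts on $\calr^k$ in product action. A point of $\Omega$ has trivial stabiliser in $H$ if and only if its $H_0$-orbit is regular and has trivial stabiliser in $\overline H$. By \eqref{e:reg},
\begin{equation}\label{e:prod}
\val(G,H)=|H_0|\reg(\overline H,\calr^k)\equiv\sum_{A\le\overline H}\mu(A)\fix_{\calr^k}(A)\Mod2.
\end{equation}
Let $A\le\overline H$, and let $I$ be a set of representatives of its orbits on the coordinates. For $i\in I$, let $A_i\le Y/Y_0$ be the group induced on the $i$-th coordinate by the stabiliser of $i$ in $A$. A fixed point of $A$ is determined by its entries in the positions $i\in I$, and these may be any fixed points of the groups $A_i$. Thus
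\[
\fix_{\calr^k}(A)=\prod_{i\in I}\fix_{\calr}(A_i).
\]
If $T\ne\M_{23}$, then Proposition \ref{p:key} shows that every term in \eqref{e:prod} is even. If $T=\M_{23}$, then $\fix_{\calr^k}(A)$ is a power of $159$, so $\val(G,H)\equiv\sum_{A\le\overline H}\mu(A)\Mod2$. By \eqref{e:rec}, this is odd if and only if $\overline H=1$. As $\overline H$ is transitive on the coordinates and $X=T$, this happens if and only if $k=1$. \qed

\subsection{Affine groups}

For the groups excluded from Theorem \ref{t:odd}, we have the following criterion.

\begin{proposition}\label{p:affodd}
Let $G=V{:}H$ be an affine primitive group with $H\ne1$. Then $\val(G,H)$ is odd if and only if $|V|$ is even, $|H|$ is odd, and the sum of $\mu(A)$ over the subgroups $A\le H$ with $C_V(A)=0$ is odd.
\end{proposition}

\begin{proof}
If $|H|$ is even, then so is the valency. If $|V|$ is odd, then the map $v\mapsto-v$ pairs off the vectors with trivial stabiliser. If $|V|$ is even, then $|C_V(A)|$ is odd only when $C_V(A)=0$, and the result follows from \eqref{e:reg}.
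\end{proof}

Our final example indicates why this criterion is unlikely to reduce to a short list.

\begin{example}\label{ex:aff}
Let $\ell$ and $s$ be distinct odd primes, and let $\zeta$ be a primitive $s$-th root of unity over $\F_\ell$. Let $K$ be the additive group of $\F_\ell(\zeta)$, and let $L=\langle\zeta\rangle$ act on it by multiplication. Take a faithful irreducible $\F_2H$-module $V$ for $H=K{:}L$, and put $G=V{:}H$. We claim that
\[
\val(G,H)\equiv\nu+1\Mod2,
\]
where $\nu$ is the number of subsets of $L$ that span $K$ over $\F_\ell$.

By Theorem \ref{t:frob}(i),
\[
\val(G,H)=\sum_{A\le K}\mu(A)|C_V(A)|-|K|\big(|V|^{1/s}-1\big),
\]
and the last term is odd. By Clifford's theorem, there is a non-zero linear form $\lambda$ on $K$ such that $C_V(A)\ne0$ if and only if $A$ lies in $K_y=\{v\in K:\lambda(yv)=0\}$ for some $y\in L$. Inclusion--exclusion gives
\[
\sum_{\substack{A\le K\\C_V(A)=0}}\mu(A)=\sum_{J\subseteq L}(-1)^{|J|}\sum_{A\le\bigcap_{y\in J}K_y}\mu(A).
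\]
The inner sum is $1$ if $J$ spans $K$ and $0$ otherwise, which proves the claim.

Now take $s=13$ and $\ell\equiv3$ or $9\Mod{13}$, so that $|K|=\ell^3$. If $\ell=3$, then $L$ represents the points of the projective plane of order $3$. Here $\nu=2^{13}-1-13-13\cdot11$, and the valency is even. On the other hand, for all but finitely many $\ell$, any three elements $y_1,y_2,y_3$ of $L$ are linearly independent. Indeed, $\det(y_i^{\ell^j})_{1\le i,j\le 3}$ is a reduction of a minor of the complex matrix $(e^{2\pi\sqrt{-1}\,ab/13})_{0\le a,b\le 12}$, and all such minors are non-zero by a theorem of Chebotar\"ev (see \cite{SL}). For these primes $\nu=2^{13}-1-13-78$, and the valency is odd.
\end{example}

\end{document}
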